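\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\partial_z\partial_{\bar z}}
\newcommand{\x}{\noindent}
\newcommand{\vs}{\vspace{3mm}}

\begin{document}
\title[Negative curvature on complex products]{A short proof that complex products \\ are not negatively pinched}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seshadri and Zheng proved that a product of two complex manifolds of
positive dimension carries no complete Hermitian metric with bounded
torsion and negatively pinched bisectional curvature. We deduce this
in a few lines from the Schwarz lemma alone, by a conformal change of
the metric on one slice. An elementary proof of the required Schwarz
lemma is included.
\end{abstract}

\thanks{Mathematics Subject Classification (2020): Primary 32Q05;
Secondary 53C55.}

\maketitle

\vs \x {\bf \S 1. Introduction} \vs

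Negative curvature tends to exclude product structures. For compact
Riemannian manifolds this is a consequence of Preissmann's theorem.
For compact complex manifolds it follows from the maximum principle:
a tangent vector to one factor gives a holomorphic vector field on
the product, and negative bisectional curvature makes the squared
length of that field strictly plurisubharmonic. Without compactness
the length need not have a maximum, and the question is more delicate.
The purpose of this note is to give a simpler proof of the following
theorem of Seshadri and Zheng \cite{SZ}. Curvature and torsion are
always those of the Chern connection, and $B$ denotes the bisectional
curvature.

\vs

\x {\bf Theorem 1.} {\em Let $X$ and $Y$ be complex manifolds of
positive dimension. No complete Hermitian metric on $M=X\times Y$
with bounded torsion satisfies $-a\le B\le -c$ for constants $a,c>0$.}

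\vs

For K\"ahler metrics on the polydisc this is due to P. Yang
\cite{Yang}. Zheng \cite{Z} treated further classes of factors, and
Seshadri \cite{S} treated arbitrary factors under negative pinching of
the sectional curvature. Tosatti \cite{T} carried the proof of
\cite{SZ} over to almost-Hermitian manifolds. Tam and Yu \cite{TY}
weakened the curvature bounds in the K\"ahler case; see also
\cite{FTY}.

The proofs in \cite{SZ} and \cite{TY} have two stages. First the
Schwarz lemma produces a bounded function satisfying a differential
inequality. Then a second global theorem rules this function out. In
\cite{SZ} the function is an integral over discs, and the second
theorem is Yau's generalized maximum principle. In \cite{TY} the
function is the squared length of a vector field along a slice, and
one estimates the volume growth of the slice in order to apply a
theorem of Takegoshi. We use the function of \cite{TY}, but the second
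global theorem is no longer needed, nor is any integration over discs,
Laplacian estimate or volume estimate.

As in \cite{SZ}, the result extends to fibre bundles.

\vs

\x {\bf Proposition 2.} {\em The conclusion of Theorem 1 also holds
when $M$ is a locally trivial holomorphic fibre bundle whose base and
fibre have positive dimension.}

\vs\vs \x {\bf \S 2. Proofs} \vs

The idea is to multiply the metric of a slice by a high power of the
squared length of a transverse vector field, normalized to have
supremum $1$. The curvature becomes as negative as we please, while
the metric is almost unchanged at some points. The Schwarz lemma does
not allow this. The comparison of slices that bounds the length comes
from \cite{S}, \cite{SZ} and \cite{TY}. Lowering curvature with a
bounded plurisubharmonic weight is a familiar device in the theory of
hyperbolic manifolds (compare \cite{Si}). What appears to be new is
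that letting the power grow finishes the proof.

We may assume that all manifolds are connected. We identify real
tangent vectors with their $(1,0)$-parts and put
$|\xi|^2=g_{i\bar j}\xi^i\bar\xi^j$ and
$B(\xi,\eta)=R(\xi,\bar\xi,\eta,\bar\eta)/|\xi|^2|\eta|^2$.
A {\em disc} is a holomorphic map $\sigma$ defined near $0\in\C$. For a
holomorphic vector field $s$ along $\sigma$, the definition of the
Chern curvature gives
\begin{equation}\label{curv}
\dd|s|^2=|\nabla_z s|^2-R(\sigma',\overline{\sigma'},s,\bar s).
\end{equation}
If $s$ has no zeros, the Cauchy--Schwarz inequality then gives
$\dd\log|s|^2\ge -R(\sigma',\overline{\sigma'},s,\bar s)/|s|^2$, with
equality where $\nabla_zs=0$. Since $\sigma'(0)$ and $s(0)$ can be
prescribed with $\nabla_zs(0)=0$, we obtain the usual criterion:
\begin{equation}\label{crit}
B\le -b\quad\Longleftrightarrow\quad
\dd\log|s|^2\ge b\,|\sigma'|^2\ \text{ for all $\sigma$ and all
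nowhere zero $s$.}
\end{equation}

Our only tool is a weak form of Yau's Schwarz lemma \cite{Y}, which was
extended to Hermitian manifolds by Chen and Yang \cite{CY} (see also
\cite[Theorem 1.1]{T}). It is proved at the end of this section.

\vs

\x {\bf Theorem 3 (\cite{Y}, \cite{CY}).} {\em Let $(M,g)$ be a
complete Hermitian manifold with bounded torsion and with bisectional
curvature bounded below. There is a constant $C$, depending only on
$(M,g)$, such that
\[ f^*h\le \frac Cb\, g \]
for every holomorphic map $f$ from $M$ to any Hermitian manifold
$(N,h)$, complete or not, with bisectional curvature at most $-b<0$.}

\vs

\x {\bf Proof of Theorem 1}: \ Suppose that $g$ is such a metric, and
let $C$ be the constant of Theorem 3. Fix $(x_0,q)\in M$ and
$0\ne v\in T_qY$. For $x\in X$ put
\[ v_x=(0,v)\in T_{(x,q)}M,\qquad \lambda(x)=|v_x|_g^2>0. \]
For each $x$, the holomorphic map $M\to M$, $(x',y)\mapsto(x,y)$, takes
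$v_{x_0}$ to $v_x$. Hence $\lambda(x)\le (C/c)\lambda(x_0)$ by
Theorem 3, and after rescaling $v$ we have $\sup_X\lambda=1$.

Identify $X$ with $X\times\{q\}$. For $k\ge1$, give it the Hermitian
metric
\[ h_k=\lambda^k\, g|_X\le g|_X. \]
Let $\sigma$ be a disc in $X$, and let $s$ be a nowhere zero
holomorphic field along $\sigma$, tangent to $X$. Applying
\eqref{crit} in $(M,g)$ to the two fields $s$ and $v_\sigma$, we get
\[
\dd\log|s|^2_{h_k}=\dd\log|s|_g^2+k\,\dd\log|v_\sigma|_g^2
\ge (k+1)c\,|\sigma'|_g^2\ge (k+1)c\,|\sigma'|^2_{h_k}.
\]
By \eqref{crit} again, $h_k$ has bisectional curvature at most
$-(k+1)c$. Theorem 3 for the projection $\pi:(M,g)\to(X,h_k)$ therefore
gives $\pi^*h_k\le \frac{C}{(k+1)c}\,g$. As $\pi$ is the identity on
$X$, this implies
\[ 1=\sup_X\lambda^k\le\frac{C}{(k+1)c}, \]
which is false for large $k$. \qed

\vs

\x {\bf Proof of Proposition 2}: \ Suppose that $M$ has such a metric,
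and let $Z$ be the base and $F$ the fibre. As in \cite{SZ}, we reduce
to Theorem 1 by showing that the bundle is flat (compare \cite{R1}).
By Theorem 3 for the Poincar\'e disc $D$, the derivatives at $0$ of all
holomorphic maps $D\to M$ are uniformly bounded. In particular, by
rescaling, all holomorphic maps $\C\to M$ are constant.

Consider two local trivializations over a point $\zeta\in Z$, and a
vector $u\in T_\zeta Z$. Each trivialization lifts $u$ to a holomorphic
field along the fibre $F_\zeta$. Both lifts are bounded, since their
values are derivatives at $0$ of lifts of one fixed disc in $Z$. Their
difference $w$ is thus a bounded holomorphic field tangent to
$F_\zeta$. The fibre is closed in $M$, hence complete, so $w$ and $iw$
are complete and generate a holomorphic action of $\C$. Its orbits are
constant, so $w=0$.

The transition functions are therefore locally constant, and the
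pull-back of the bundle to the universal cover $\tilde Z$ is
$\tilde Z\times F$. This product covers $M$, and the lifted metric
contradicts Theorem 1. \qed

\vs

It remains to prove Theorem 3. The ingredients are known: we maximize
over tangent directions as in \cite{CCL} and \cite{R2}, and vary a
geodesic holomorphically as in \cite{T}. The argument is short because
the value of $C$ does not matter, so we can work in a ball of radius
one.

\vs

\x {\bf Proof of Theorem 3}: \ Let $a,\tau\ge0$ be such that $B\ge -a$
and the torsion satisfies $|T(\xi,\eta)|\le\tau|\xi||\eta|$. Put
$C=3a+4(1+\tau)^2$. Fix $o\in M$ and let $r$ be the distance from $o$.
For nonzero $\xi\in T_pM$ with $r(p)\le1$, set
\[ \Phi(\xi)=\bigl(1-r(p)^2\bigr)^2\,|f_*\xi|_h^2\,/\,|\xi|^2 . \]
It suffices to show that $\Phi\le C/b$, since at $o$ this is the
desired inequality. By completeness, $\Phi$ attains its maximum at a
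unit vector $\xi\in T_pM$. We may assume $\Phi(\xi)>0$, so that
$r(p)<1$ and $f_*\xi\neq0$.

Choose a disc $\sigma$ with $\sigma'(0)=\xi$, adjusting its quadratic
term so that $\nabla_z\sigma'(0)=0$. Let $\gamma:[0,1]\to M$ be a
shortest path from $o$ to $p$, of constant speed. Let $V(t)=t\,\xi(t)$,
where $\xi(t)$ is the $\nabla$-parallel field along $\gamma$ with
$\xi(1)=\xi$. For small $z$ there are paths $\gamma_z$ from $o$ to
$\sigma(z)$, holomorphic in $z$ and piecewise smooth in $t$, with
$\gamma_0=\gamma$ and $\partial_z\gamma_z|_{z=0}=V$. Indeed, cut
$\gamma$ into arcs lying in charts. At each division point $t_j$ choose
a disc through $\gamma(t_j)$ with derivative $V(t_j)$, taking the
constant disc at $t=0$ and $\sigma$ at $t=1$. In each chart put
$\gamma_z(t)=\gamma(t)+zV(t)+z^2Q(z,t)$, where $Q$ is affine in $t$ and
matches the chosen discs at the two ends of the arc.

Let $W=\partial_t\gamma_z$ and $E(z)=\int_0^1|W|^2dt$. Then
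$E(z)\ge r(\sigma(z))^2$, with equality at $z=0$. For fixed $t$, the
field $W$ is holomorphic along the disc $z\mapsto\gamma_z(t)$. At $z=0$
we have $|W|\le1$, $|V|\le1$ and
$|\nabla_zW|=|\nabla_tV+T(V,W)|\le1+\tau$. Hence, using \eqref{curv},
\[ |E_z(0)|\le1+\tau,\qquad E_{z\bar z}(0)\le(1+\tau)^2+a. \]

Near $z=0$, the smooth function
\[ \log|(f\circ\sigma)'|_h^2-\log|\sigma'|^2+2\log(1-E) \]
is at most $\log\Phi(\sigma'(z))$, with equality at $0$. So it has a
local maximum at $0$, and its $\dd$-derivative there is nonpositive.
The first term contributes at least $b|f_*\xi|_h^2$, by \eqref{crit}.
The second contributes $B(\xi,\xi)\ge -a$, since
$\nabla_z\sigma'(0)=0$. Thus, at $z=0$,
\[
b\,|f_*\xi|_h^2\le a+\frac{2E_{z\bar z}}{1-E}+\frac{2|E_z|^2}{(1-E)^2}.
\]
Multiplying by $(1-E(0))^2\le1$ gives
$b\,\Phi(\xi)\le3a+4(1+\tau)^2=C$. \qed

\vs\vs \x {\bf \S 3. Remarks} \vs

(i) The proof of Theorem 1 uses the estimate of Theorem 3 only at
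points of $X\times\{q\}$. The proof of that estimate at a point uses
the geometry of the domain only in the unit ball about the point. So
in Theorem 1 it is enough to assume the torsion bound and the lower
curvature bound within distance one of a single slice.

\vspace{2mm}

(ii) The version of Theorem 3 in \cite{CY} and \cite{T} assumes a lower
bound on the second Ricci curvature in place of the bisectional
curvature. With that version, our proof of Theorem 1 applies unchanged
under this weaker lower bound. The lower bound cannot simply be
dropped. Answering a question of Mok recorded in \cite{SZ}, Broder and
Gaussier \cite{BG} have constructed complete K\"ahler metrics with
$B\le-1$ on every polydisc.

\end{document}
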